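\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,algorithm,algorithmic,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\alg}{\textnormal{\textsc{Alg}}}
\newcommand{\opt}{\textnormal{\textsc{Opt}}}
\newcommand{\chain}{\mathrm{chain}}

\title{The Optimal Non-Clairvoyant Ratio for Single-Machine Scheduling\\ with Precedence Constraints and Release Dates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the preemptive scheduling of jobs that arrive over time and may depend on earlier jobs, with the goal of minimizing the total weighted completion time. For non-clairvoyant algorithms, the known bounds on the competitive ratio were $2$ and $8$. We prove that on a single machine the optimal deterministic ratio is exactly $1+\sqrt2$. Our algorithm passes the weight of a waiting job to one of its predecessors, but only while that job is among the least served. It runs in polynomial time. Under the Bansal--Khot variant of the Unique Games Conjecture and $\mathrm{NP}\neq\mathrm{RP}$, no polynomial-time online algorithm does better, even with randomization and known processing times. For identical parallel machines, we lower the upper bound to $3.8$ and raise the deterministic lower bound to $2+\sqrt2$ as the number of machines grows.
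\end{abstract}

\section{Introduction}

Build servers, query engines and workflow systems receive tasks continually, and a new task often needs the output of tasks submitted earlier. A background computation can thus become urgent at any moment, because an important request turns out to depend on it. In addition, the system rarely knows how long a task will run.

Garg, Gupta, Kumar and Singla~\cite{GGKS19} formalized this situation as \emph{non-clairvoyant precedence constrained scheduling}. Jobs arrive at release dates and reveal their weights and their predecessors, while a processing time becomes known only when the job completes. Jobs may be preempted, and the total weighted completion time is to be minimized. An algorithm is \emph{$\rho$-competitive} if on every instance its (expected) cost is at most $\rho$ times that of an optimal offline schedule. Garg et al.\ gave a $10$-competitive algorithm, and J\"ager~\cite{Jag21} improved the bound to $8$.

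On a single machine, each of the two features is well understood in isolation. Ratio $2$ is attainable with release dates alone~\cite{JSSW24} and with precedence constraints alone~\cite{JW24}, and no non-clairvoyant algorithm can beat $2$~\cite{MPT94}. J\"ager and Warode~\cite{JW24} point out that their algorithms do not handle release dates, and that $8$ remains the best guarantee when both features are present. We know of no later improvement, even for one machine.

A small example shows why the combination is different. Release many unit jobs of weight zero at time $0$. At time $1$, release one job of positive weight and length zero that depends on a job the algorithm has hardly touched. The algorithm completes it at about time $2$. An offline schedule prepares the predecessor in advance and completes it at time $1$. This loss has nothing to do with unknown processing times, so the two losses may accumulate. We ask:
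\begin{quote}
\emph{What is the best competitive ratio when precedence constraints, online arrivals and unknown processing times occur together?}
\end{quote}
We answer this question for deterministic algorithms on one machine. We build on an idea of Lassota, Lindermayr, Megow and Schl\"oter~\cite{LLMS23}, who study hidden out-forests without release dates. They process every available job at a rate proportional to the total weight of the job and its successors, and they reduce the analysis to a condition on the rates at each instant. We keep both ingredients and add a record of how much processing each successor has already triggered.

\subsection{Problem Definition}

There are $m$ identical machines and a set $J$ of $n$ jobs. Job $j$ has a release date $r_j\ge0$, a weight $w_j\ge0$ and a processing time $p_j\ge0$. A directed acyclic graph on $J$ gives the precedence constraints. We write $i\prec j$, and call $i$ a \emph{predecessor} of $j$, if there is a directed path from $i$ to $j$. As in~\cite{GGKS19}, $i\prec j$ implies $r_i\le r_j$. At time $r_j$ the algorithm learns $w_j$ and the predecessors of $j$. A \emph{clairvoyant} algorithm also learns $p_j$.

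The completion time $C_j$ is the first time $t\ge r_j$ at which all predecessors of $j$ are complete and $j$ has received $p_j$ units of processing. Job $j$ is \emph{waiting} during $[r_j,C_j)$. It is a \emph{front job} if it is waiting and none of its predecessors is. As is standard~\cite{GGKS19,LLMS23,JW24}, a schedule assigns at each time $t$ rates $R_i^t\in[0,1]$ to the front jobs $i$, with $\sum_iR_i^t\le m$. The objective is $\sum_jw_jC_j$. We denote the algorithm's value by $\alg$, the optimal value by $\opt$, and the completion times in a fixed optimal schedule by $C_j^*$. For a set $S$ of jobs we write $w(S)=\sum_{j\in S}w_j$, and likewise for other quantities.

An online algorithm is \emph{polynomial-time} if it produces piecewise constant rational rates in time polynomial in the encoding length of the instance. An instance has \emph{no surprises}~\cite{GGKS19} if $i\prec j$ implies $r_i=r_j$.

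\subsection{Our Results}

Table~\ref{tab:results} lists our bounds. All upper bounds hold for deterministic non-clairvoyant algorithms and arbitrary precedence graphs.

\begin{table}[tb]
\caption{Competitive ratios with precedence constraints and release dates. The lower bound marked $*$ assumes the Bansal--Khot hypothesis and $\mathrm{NP}\ne\mathrm{RP}$. The term $o(1)$ refers to $m\to\infty$.}
\label{tab:results}
\begin{center}
\begin{tabular}{llll}
\toprule
Machines & Setting & Lower bound & Upper bound\\
\midrule
$1$ & deterministic, non-clairvoyant & $1+\sqrt2$ & $1+\sqrt2$\\
$1$ & polynomial-time, randomized, clairvoyant & $1+\sqrt2\;{}^{*}$ & $1+\sqrt2$\\
$m$ & deterministic, non-clairvoyant & $2+\sqrt2-o(1)$ & $19/5$\\
\midrule
$1$ & non-clairvoyant, no surprises & $2$ \cite{MPT94} & $2$\\
$m$ & non-clairvoyant, no surprises & $2$ \cite{MPT94} & $3$\\
\bottomrule
\end{tabular}
\end{center}
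\end{table}

\paragraph{A single machine}
Our main result is a polynomial-time $(1+\sqrt2)$-competitive algorithm (Theorem~\ref{thm:main}). We give two matching lower bounds. The first is unconditional and applies to deterministic non-clairvoyant algorithms, already on chains of two jobs (Theorem~\ref{thm:lb}). The second is conditional and applies to all polynomial-time online algorithms (Theorem~\ref{thm:lbpoly}). The ratio $1+\sqrt2\approx2.414$ is also below the guarantees known for clairvoyant algorithms with unlimited computation, namely $3$ without and $2.443$ with randomization~\cite{BKL21}, although those cover more general machine environments.

In our algorithm, the weighted jobs \emph{pay} for the processing of their predecessors, and only the jobs that have so far paid least per unit of weight pass on their weight. The payments act like the processing times of independent jobs, with one difference: the offline schedule may do the work behind a payment before the payer is released. Charging the release dates separately would give ratio $3$. To reach $1+\sqrt2$, we observe that a job suffers a long delay only if the offline schedule completes much work well after the volume bound would permit. This excess is quadratic in the delay and raises the lower bound on $\opt$. The argument is elementary and takes the place of the dual fitting in~\cite{GGKS19,LLMS23}.

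\paragraph{Parallel machines and no surprises}
Appendix~\ref{app:parallel} extends the approach to $m$ machines, where it gives ratio $19/5$. We also prove a lower bound tending to $2+\sqrt2\approx3.414$, so the ratio $3$ known without release dates~\cite{JW24} does not carry over. Appendix~\ref{app:nosurprise} shows that our algorithms recover the ratios $2$ and $3$ on instances with no surprises.

\subsection{Further Related Work}

Letting waiting jobs donate processing to their predecessors goes back to the virtual rates of Garg et al.~\cite{GGKS19}. The proportional rule of Lassota et al.~\cite{LLMS23} was shown there to be $4$-competitive for out-forests on one machine and $6$-competitive on $m$ machines. J\"ager and Warode~\cite{JW24} extended it to general graphs and proved the ratios $2$ and $3$. If all jobs are released at time $0$, our single-machine algorithm is this rule.

Without precedence constraints, our algorithm is Weighted Shortest Elapsed Time First~\cite{KC03,BD07}, which J\"ager, Sagnol, Schmidt genannt Waldschmidt and Warode~\cite{JSSW24} proved $2$-competitive with release dates. Plain weighted round robin has ratio at least $2.19$ in that setting~\cite{JLM25}. Recent work of J\"ager, Lindermayr and Zondervan~\cite{JLZ26} gives ratio $3$ on unrelated machines and $4$ under general packing constraints with release dates, for independent jobs.

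The clairvoyant online framework of Hall, Schulz, Shmoys and Wein~\cite{HSSW97} and its refinement by Bienkowski, Kraska and Liu~\cite{BKL21} repeatedly solve hard offline problems. Offline, our single-machine problem has a $2$-approximation~\cite{HSSW97}, which is optimal under the Bansal--Khot hypothesis~\cite{BK09}. The constant $1+\sqrt2$ also occurs as a lower bound for the online traveling repairperson problem~\cite{FS01}, where the offline server can likewise move towards a request before its release.

\section{Sponsored Schedules}\label{sec:sponsor}

We first set up the bookkeeping, for any number $m$ of machines. Let $J_+$ be the set of jobs of positive weight. The \emph{sponsors} at time $t$ are the waiting jobs in $J_+$, and we denote their set by $A_t$. For $j\in A_t$, let $F_t(j)$ be the set of front jobs that equal or precede $j$. This set is nonempty, because all predecessors of $j$ have been released.

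A \emph{sponsored schedule} specifies payment rates $y_{ij}^t\ge0$ for $j\in A_t$ and $i\in F_t(j)$, and processes front job $i$ at rate $R_i^t=\sum_jy^t_{ij}$. All other payment rates are zero. Whenever $A_t=\emptyset$, it processes an arbitrary front job, if there is one, and nobody pays. The \emph{account} and the \emph{level} of $j\in J_+$ at time $t$ are
\[
x_j(t)=\frac1m\int_0^t\sum_iy_{ij}^s\,ds
\qquad\text{and}\qquad
\ell_j(t)=\frac{x_j(t)}{w_j}.
\]
We write $x_j$ and $\ell_j$ for their final values. For $\lambda\ge0$, a job $k$ is \emph{$\lambda$-open} at time $t$ if $k\in A_t$ and $\ell_k(t)\le\lambda$. Levels are continuous and nondecreasing, which gives the following.

\begin{observation}\label{obs:open}
The times at which $k\in J_+$ is $\lambda$-open form a possibly empty interval starting at $r_k$. During this interval, its account grows by exactly $\min\{x_k,\lambda w_k\}$. Every $j\in J_+$ is $\ell_j$-open throughout $[r_j,C_j)$.
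\end{observation}

The next lemma is the link between the accounts and the optimal schedule.

\begin{lemma}\label{lem:pack}
For every $t\ge0$, we have $x(\{k\in J_+ : C_k^*\le t\})\le t$.
\end{lemma}

\begin{proof}
A job $k$ pays only for itself and its predecessors. If $C_k^*\le t$, the optimal schedule completes all of these by time $t$. The jobs it completes by time $t$ have total processing time at most $mt$, and every unit of processing is paid for at most once.
\end{proof}

A \emph{layer} is a set $L\subseteq J_+$ of jobs with $x_j>0$. Put $V=x(L)$. List the jobs of $L$ by nondecreasing $C_j^*$ and give them consecutive intervals of lengths $x_j$ that partition $(0,V]$. The \emph{profile} of $L$ is the nondecreasing function $c$ that equals $C_j^*$ on the interval of $j$. By Lemma~\ref{lem:pack} and by definition,
\begin{equation}\label{eq:profile}
c(v)\ge v\quad\text{for all }v\in(0,V],
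\qquad\text{and}\qquad
\int_0^Vc(v)\,dv=\sum_{j\in L}x_jC_j^*.
\end{equation}
We remove the weights by grouping jobs according to their density, a standard device in min-sum scheduling (cf.~\cite{Goe96}).

\begin{lemma}\label{lem:layer}
Suppose that for every $j\in J_+$ there are a number $a_j\in[0,\rho C_j^*]$ and a set $K_j\subseteq J_+$ with
\[
C_j\le a_j+\sum_{k\in K_j}\min\{x_k,\ell_jw_k\}.
\]
If every layer $L$ satisfies $\sum_{j\in L}x_j\bigl(a_j+x(K_j\cap L)\bigr)\le\rho\sum_{j\in L}x_jC_j^*$, then $\alg\le\rho\cdot\opt$.
\end{lemma}

\begin{proof}
A job $j\in J_+$ with $x_j=0$ has $\ell_j=0$, and hence $C_j\le a_j\le\rho C_j^*$. It also contributes nothing to the bounds of other jobs. Let $J'$ consist of the other jobs of $J_+$. For $j\in J'$ put $\delta_j=w_j/x_j$, and for $\delta\ge0$ put $L_\delta=\{j\in J':\delta_j>\delta\}$. For $j,k\in J'$ we have
\[
w_j=x_j\delta_j
\qquad\text{and}\qquad
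w_j\min\{x_k,\ell_jw_k\}=\min\{w_jx_k,x_jw_k\}=x_jx_k\min\{\delta_j,\delta_k\}.
\]
The set of $\delta$ with $j,k\in L_\delta$ has measure $\min\{\delta_j,\delta_k\}$. Therefore
\[
\sum_{j\in J'}w_jC_j
\le\int_0^\infty\sum_{j\in L_\delta}x_j\bigl(a_j+x(K_j\cap L_\delta)\bigr)\,d\delta
\le\rho\int_0^\infty\sum_{j\in L_\delta}x_jC_j^*\,d\delta
=\rho\sum_{j\in J'}w_jC_j^*.\qedhere
\]
\end{proof}

\section{Lower Bounds for a Single Machine}\label{sec:lb}

Both lower bounds hide the relevant predecessors among many decoys until a batch of weighted jobs arrives. From then on, the algorithm collects almost no weight until nearly all relevant work is done, whereas an offline schedule collects weight at a steady pace. Let $T=1+\sqrt2$, and note that
\begin{equation}\label{eq:T}
\int_0^1\max\{1,Tu\}\,du=\frac{T^2+1}{2T}=\sqrt2
\qquad\text{and}\qquad
\frac{1+T}{\sqrt2}=T.
\end{equation}

\subsection{Non-Clairvoyant Algorithms}

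As in~\cite{MPT94}, the adversary fixes the processing times only after watching the algorithm.

\begin{theorem}\label{thm:lb}
Every deterministic non-clairvoyant algorithm for a single machine has competitive ratio at least $1+\sqrt2$, even if the precedence graph consists of chains with at most two jobs.
\end{theorem}

\begin{proof}
At time $0$, release $N^2$ independent jobs of weight zero, and let none of them complete up to time $1+T$. At time $1$, select the $N$ jobs that have received the least processing. Together they have received at most $1/N$. For each selected job, release at time $1$ a successor with weight $1$ and processing time $0$. At time $1+T$, set the processing time of each initial job to the amount it has received plus $1/N^2$.

On the resulting instance, the algorithm acts as observed up to time $1+T$. Hence $\alg\ge N(1+T)$. The selected jobs have total processing time $P\le T+2/N$. Process them from time $0$ in order of nondecreasing length, and the other initial jobs afterwards. The $i$th selected job is then complete by time $iP/N$. By~\eqref{eq:T},
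\[
\opt\le\sum_{i=1}^N\max\{1,iP/N\}\le(\sqrt2+o(1))N .
\]
As $N\to\infty$, the ratio is therefore at least $(1+T)/\sqrt2-o(1)=T-o(1)$.
\end{proof}

\subsection{Polynomial-Time Algorithms}

Computational hardness can take over the role of the unknown processing times. We use the following result of Bansal and Khot, in the form recorded by Bazzi and Norouzi-Fard~\cite{BN15}. By the \emph{Bansal--Khot hypothesis} we mean the variant of the Unique Games Conjecture introduced in~\cite{BK09}. We need it only through this result.

\begin{theorem}[{\cite[Section 7.2]{BK09}}]\label{thm:bk}
Assume the Bansal--Khot hypothesis. For every $\varepsilon>0$ and every positive integer $Q$, it is NP-hard to distinguish the following two cases for a bipartite graph with sides $U$ and $W$ of size $N$.
\begin{itemize}
\item Yes: There are partitions $U_1,\dots,U_Q$ of $U$ and $W_1,\dots,W_Q$ of $W$ into parts of size at least $(1-\varepsilon)N/Q$, such that no edge joins $U_h$ and $W_i$ for $h>i$.
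\item No: Every subset of $U$ and every subset of $W$, both of size at least $\varepsilon N$, are joined by an edge.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:lbpoly}
Assume the Bansal--Khot hypothesis and $\mathrm{NP}\ne\mathrm{RP}$. Then every polynomial-time online algorithm for a single machine has competitive ratio at least $1+\sqrt2$, even if it is clairvoyant and randomized.
\end{theorem}

\begin{proof}
Suppose that such an algorithm is $\rho$-competitive with $\rho<T$. The function $2(1+\theta)/(1+\theta^2)$ takes the value $T$ at $\theta=1/T$. So there is a rational $\theta\in(0,1)$ with $\rho(1+\theta^2)/2<1+\theta$. Choose a power of two $Q$ so large that $\varepsilon=1/Q$ satisfies
\[
\alpha:=\rho\Bigl(\frac{1+\theta^2}2+3\varepsilon\Bigr)+\varepsilon
\;<\;\beta:=(1-\varepsilon)(1+\theta-\varepsilon).
\]
Take a graph as in Theorem~\ref{thm:bk}. At time $0$, release $Q$ unit jobs of weight zero for every $u\in U$, and identify $u$ with one of them chosen uniformly at random. At time $\theta N$, release the vertices of $W$ as jobs with weight $1$ and processing time $0$. Their predecessors are their neighbors in $U$. Run the algorithm, and let $Y$ be the processing that $U$ receives before time $\theta N$. Until then the algorithm is independent of our random choices, so $\mathbb E[Y]\le\theta N/Q\le\varepsilon N$. We can compute $\Gamma=\alg+NY$ in polynomial time.

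Consider the No case. Before time $(1+\theta-\varepsilon)N-Y$, the set $U$ has received less than $(1-\varepsilon)N$ units of processing, or $W$ has not yet been released. In the former situation more than $\varepsilon N$ jobs of $U$ are unfinished. In both situations, fewer than $\varepsilon N$ jobs of $W$ are complete. Thus $\alg\ge(1-\varepsilon)N\bigl((1+\theta-\varepsilon)N-Y\bigr)$, and $\Gamma\ge\beta N^2$ always holds.

In the Yes case, process $U_1,\dots,U_Q$ in this order from time $0$. We have $|U_1\cup\dots\cup U_i|\le(i/Q+\varepsilon)N$. So the jobs of $W_i$ complete by time $N\max\{\theta,i/Q+\varepsilon\}$, and also by time $N$. The sizes of the parts $W_i$ exceed $(1-\varepsilon)N/Q$ by $\varepsilon N$ in total. Hence
\[
\opt\le\frac{N^2}Q\sum_{i=1}^Q\max\{\theta,i/Q+\varepsilon\}+\varepsilon N^2
\le N^2\Bigl(\int_0^1\max\{\theta,u\}\,du+3\varepsilon\Bigr)
=N^2\Bigl(\frac{1+\theta^2}2+3\varepsilon\Bigr).
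\]
This holds for every outcome of our random choices, so $\mathbb E[\Gamma]\le\alpha N^2$. By Markov's inequality, $\Gamma<\beta N^2$ with probability at least $1-\alpha/\beta$, which is a positive constant. Repeating this test distinguishes the two cases with one-sided error, and $\mathrm{NP}=\mathrm{RP}$ follows.
\end{proof}

\section{An Optimal Algorithm for a Single Machine}\label{sec:alg}

In this section $m=1$. Following the pattern of~\cite{LLMS23}, we derive the guarantee from a condition on the rates at each instant. Let $M_t$ be the set of sponsors of minimum level at time $t$.

\begin{theorem}\label{thm:rates}
If a sponsored schedule satisfies $\sum_{j\in M_t}\sum_iy_{ij}^t=1$ at almost every time $t$ with $A_t\neq\emptyset$, then $\alg\le(1+\sqrt2)\cdot\opt$.
\end{theorem}

We give an algorithm that meets this condition and then prove the theorem.

\paragraph{Passing on the weight of the least served jobs}

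\begin{algorithm}[tb]
\caption{Rates on a single machine}\label{alg:single}
\begin{algorithmic}[1]
\REQUIRE Time $t$, sponsors $A_t\ne\emptyset$ with their levels, precedence graph on the waiting jobs.
\STATE Let $M_t$ be the set of sponsors of minimum level.
\STATE For each $j\in M_t$, choose any $f(j)\in F_t(j)$ and set $y^t_{f(j),j}=w_j/w(M_t)$.
\STATE Process every front job $i$ at rate $w(\{j\in M_t:f(j)=i\})/w(M_t)$.
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:single} raises all levels in $M_t$ at the common speed $1/w(M_t)$. Its rates have to be recomputed only when a job is released, when a job completes, or when $M_t$ reaches the level of another sponsor. An event of the last kind reduces the number of distinct levels among the sponsors, and only releases increase that number. So there are at most $3n$ events.

For integral input, each event multiplies the common denominator of the time, the levels and the remaining processing times by an integer of size at most $w(J)$. The algorithm is therefore polynomial-time. It never uses processing times, and Theorem~\ref{thm:rates} yields our main result.

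\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:single} is a deterministic, polynomial-time, non-clairvoyant algorithm with competitive ratio $1+\sqrt2$ for minimizing the total weighted completion time on a single machine with release dates and arbitrary precedence constraints.
\end{theorem}

For an out-forest released at time $0$, we always have $M_t=A_t$. The rate of a front job is then the total weight of its subtree divided by the unfinished weight, as in~\cite{LLMS23}.

\paragraph{Full proof of Theorem~\ref{thm:rates}}

Fix a schedule that satisfies the condition. We begin with a bound for a single job.

\begin{lemma}\label{lem:window}
For every $j\in J_+$ there is a time $s_j\in[0,r_j]$ such that
\[
C_j\le s_j+\sum_{k\in J_+:\,r_k\ge s_j}\min\{x_k,\ell_jw_k\}.
\]
\end{lemma}

\begin{proof}
If $C_j=r_j$, take $s_j=r_j$. Otherwise, say \emph{open} for $\ell_j$-open. Let $s_j$ be the infimum of all $s\ge0$ such that some job is open at every time in $[s,C_j)$. Since $j$ is open throughout $[r_j,C_j)$, we have $s_j\le r_j$.

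At every time $t\in(s_j,C_j)$, all jobs of $M_t$ are open. By the rate condition, open jobs thus pay exactly $C_j-s_j$ during $(s_j,C_j)$.

Let $k\in J_+$ with $r_k<s_j$. By the choice of $s_j$, there is a time in $[r_k,s_j]$ at which no job is open. By Observation~\ref{obs:open}, job $k$ is never open after that time. So the amount $C_j-s_j$ is paid by jobs $k$ with $r_k\ge s_j$, and each of them contributes at most $\min\{x_k,\ell_jw_k\}$.
\end{proof}

The next inequality is the core of the analysis. It holds for any choice of the times $s_j$.

\begin{lemma}\label{lem:core}
Let $L$ be a layer, and let $s_j\in[0,C_j^*]$ for each $j\in L$. Then
\[
\sum_{j\in L}x_j\Bigl(s_j+x(\{k\in L:C_k^*\ge s_j\})\Bigr)\le(1+\sqrt2)\sum_{j\in L}x_jC_j^*.
\]
\end{lemma}

\begin{proof}
Let $c$ be the profile of $L$ and $V=x(L)$. By~\eqref{eq:profile}, the \emph{excess} $e(v)=c(v)-v$ is nonnegative. Define $G\ge0$ by $\int_0^Ve(v)\,dv=G^2/2$, so that
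\begin{equation}\label{eq:rhs}
\sum_{j\in L}x_jC_j^*=\frac{V^2+G^2}2.
\end{equation}
We claim that for every $j\in L$ and every $v$ in the interval of $j$,
\begin{equation}\label{eq:point}
s_j+x(\{k\in L:C_k^*\ge s_j\})\le V+e(v)+\min\{v,G\}.
\end{equation}
Let $u=x(\{k\in L:C_k^*<s_j\})$. Then $c(z)\ge s_j$ for all $z\in(u,V]$, and $v>u$ because $C_j^*\ge s_j$. The left side of~\eqref{eq:point} equals $s_j+V-u=V+e(v)+h$, where $h=s_j-u-e(v)$. We must show $h\le\min\{v,G\}$, and we may assume $h>0$.

Since $e(v)=C_j^*-v\ge s_j-v$, we have $h\le v-u\le v$. Since $e(v)\ge0$, we have $s_j\ge u+h$. Hence every $z\in(u,u+h]\subseteq(u,v]$ satisfies $e(z)\ge s_j-z\ge u+h-z$. Integrating over these $z$ gives $G^2/2\ge h^2/2$. This proves~\eqref{eq:point}.

Integrating~\eqref{eq:point} over $(0,V]$ bounds the left side of the lemma by
\[
S=V^2+\frac{G^2}2+\int_0^V\min\{v,G\}\,dv .
\]
If $G>V$, then $S=\frac32V^2+\frac12G^2\le V^2+G^2$, which is twice the value in~\eqref{eq:rhs}. If $G\le V$, the integral equals $GV-G^2/2$, and so $S=V^2+GV$. For $T=1+\sqrt2$ we have $1/T=T-2$, and therefore
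\[
T\cdot\frac{V^2+G^2}2-(V^2+GV)=\frac T2\Bigl(G-\frac VT\Bigr)^2\ge0 .
\]
In both cases, \eqref{eq:rhs} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rates}]
Take the times $s_j$ from Lemma~\ref{lem:window}. Set $a_j=s_j$ and $K_j=\{k\in J_+:C_k^*\ge s_j\}$. We have $a_j\le r_j\le C_j^*$, and $K_j$ contains every $k\in J_+$ with $r_k\ge s_j$. Lemmas~\ref{lem:window} and~\ref{lem:core} thus verify the assumptions of Lemma~\ref{lem:layer} with $\rho=1+\sqrt2$.
\end{proof}

\section{Final Remarks}

On one machine, precedence constraints and release dates each allow ratio $2$, and together they raise the optimal deterministic non-clairvoyant ratio to $1+\sqrt2$. Proposition~\ref{prop:nosurprise} shows that the increase is due entirely to jobs that depend on strictly earlier arrivals.

We have not determined the optimal ratio for parallel machines. As $m$ grows, our bounds leave the range from $2+\sqrt2$ to $3.8$. It also remains open whether randomized or clairvoyant algorithms with unlimited computation can beat $1+\sqrt2$ on one machine.

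\appendix

\section{Extension to Parallel Machines}\label{app:parallel}

On several machines, a sponsor may be unable to spend more, because all of its front jobs already run at full rate. We call $j\in A_t$ \emph{obstructed} at time $t$ if some job in $F_t(j)$ has rate less than $1$. This corresponds to the active jobs of~\cite{GGKS19,LLMS23,JW24}. The rate condition now concerns only obstructed sponsors.

\begin{theorem}\label{thm:ratespar}
Suppose that a sponsored schedule satisfies, at almost every time $t$ and for every obstructed $j\in A_t$,
\begin{equation}\label{eq:condpar}
\sum_{k\in A_t:\,\ell_k(t)\le\ell_j(t)}\ \sum_iy_{ik}^t=m .
\end{equation}
Then $\alg\le\frac{19}5\cdot\opt$.
\end{theorem}

We first give a lower bound, then an algorithm that satisfies~\eqref{eq:condpar}, and finally the proof of the theorem.

\subsection{A Lower Bound}

We combine the construction of Theorem~\ref{thm:lb} with the classical device of a long job that the algorithm discovers last~\cite{Gra66,SWW95}.

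\begin{theorem}\label{thm:lbpar}
Every deterministic non-clairvoyant algorithm for $m$ machines has competitive ratio at least $2+\sqrt2-o(1)$ as $m\to\infty$, even for in-forests.
\end{theorem}

\begin{proof}
Let $T=1+\sqrt2$, $N=\lfloor\sqrt m\rfloor$ and $\eta=1/m$. Choose an integer $M>m(1+T)/\eta$. At time $0$, release at least $NMm/\eta$ independent jobs of weight zero. Up to time $1+T$, such a job completes exactly when it has received $\eta$ units of processing.

At time $1$, select the $NM$ least processed jobs. Together they have received at most $\eta$. Split them into $N$ groups of size $M$. For each group, release a job with weight $1$ and processing time $0$ that succeeds the whole group.

At time $1+T$, every group still contains an unfinished job, because $M\eta>m(1+T)$. The groups have received at most $mT+\eta$ in total. Number them by nondecreasing amount received. In group $i$, declare one unfinished job \emph{long} and give it processing time $P_i=\max\{1,iT/N\}$. Every other unfinished initial job gets the amount it has received plus $\eta/(NM)$. These choices are consistent with the run so far, and all jobs that are not long have processing time at most $2\eta$.

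The long job of group $i$ has received less than $\eta$ by time $1+T$. So the successor of this group completes no earlier than $1+T+P_i-\eta$.

An offline schedule starts the long jobs at time $0$ on $N$ machines. On the other $m-N$ machines, it list schedules the remaining selected jobs group by group. Those in the first $i$ groups have total processing time at most $imT/N+2\eta$. They are thus complete by time
\[
\frac{imT/N+2\eta}{m-N}+2\eta=\frac{iT}N+o(1),
\]
uniformly in $i$. The successor of group $i$ therefore completes by time $P_i+o(1)$. By~\eqref{eq:T}, we have $\sum_iP_i=(\sqrt2+o(1))N$. The ratio is at least $(1+T+\sqrt2)/\sqrt2-o(1)=2+\sqrt2-o(1)$.
\end{proof}

\subsection{The Algorithm}

At a time $t$ with $A_t\ne\emptyset$, let $F=\bigcup_{j\in A_t}F_t(j)$. Let $B_t$ be the polytope of all payment rates $y=(y_{ij})_{j\in A_t,\,i\in F_t(j)}\ge0$ that satisfy
\[
\sum_jy_{ij}\le1\quad\text{for all }i\in F,
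\qquad\text{and}\qquad
\sum_{i,j}y_{ij}=\min\{m,|F|\}.
\]
This polytope is nonempty. The algorithm chooses $y^t\in B_t$ that minimizes $\sum_{i,j}\ell_j(t)\,y_{ij}$.

Every minimizer satisfies~\eqref{eq:condpar}. Indeed, suppose that $i\in F_t(j)$ has rate less than $1$. Then the total rate is less than $|F|$, so it equals $m$. If some sponsor $k$ with $\ell_k(t)>\ell_j(t)$ had $y_{i'k}>0$, moving a small amount from $y_{i'k}$ to $y_{ij}$ would keep $y$ in $B_t$ and decrease the objective.

The levels change continuously, so we must check that ties can be broken consistently over time. We use the existence theorem for subgradient flows~\cite[Theorem~3.1]{Bre73}: for every convex $\psi\colon\mathbb R^d\to\mathbb R$ and every starting point, there is a unique Lipschitz curve $z$ with $z'(t)\in-\partial\psi(z(t))$ for almost all $t$.

Between consecutive releases and completions, the set $A_t$ and the polytope $B=B_t$ are fixed. For $j\in A_t$, put
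\[
z_j(t)=\frac{x_j(t)}{\sqrt{w_j}},\qquad
\varphi(y)_j=\frac1{m\sqrt{w_j}}\sum_iy_{ij},
\qquad\text{and let}\qquad
\psi(z)=\max_{y\in B}\,-\langle z,\varphi(y)\rangle .
\]
Then $\langle z(t),\varphi(y)\rangle=\frac1m\sum_{i,j}\ell_j(t)y_{ij}$. So $-\partial\psi(z(t))$ is exactly the image under $\varphi$ of the set of minimizers. Take the flow starting from the current accounts, and let $y^t$ be the point of minimum norm in $B$ with $\varphi(y^t)=z'(t)$. This choice is measurable, it is a minimizer, and it produces the accounts prescribed by $z$. The algorithm follows it until the next release or completion, of which there are at most $2n$ in total. No processing times are used. We make no claim about the running time of this algorithm.

\begin{theorem}\label{thm:par}
For every $m$, there is a deterministic non-clairvoyant $19/5$-competitive algorithm for minimizing the total weighted completion time on $m$ identical machines with release dates and arbitrary precedence constraints.
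\end{theorem}

\subsection{Proof of Theorem~\ref{thm:ratespar}}

Let $\chain_j$ be the largest total processing time on a path ending in $j$, including $j$. Clearly $\chain_j\le C_j^*$. The first part of the next lemma is Graham's argument~\cite{Gra66}.

\begin{lemma}\label{lem:chain}
\begin{enumerate}
\item[(a)] The total time in $[r_j,C_j)$ during which $j\in J_+$ is not obstructed is at most $\chain_j$.
\item[(b)] At almost every time at which some $\lambda$-open job is obstructed, the accounts of the $\lambda$-open jobs grow at total rate $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Build a path backwards from $j$, always moving to a direct predecessor that completes last. At any time $t\in[r_j,C_j)$, the first unfinished job on this path belongs to $F_t(j)$. If $j$ is not obstructed, that job runs at rate $1$. This proves (a). Part (b) follows from~\eqref{eq:condpar} and the factor $1/m$ in the definition of the accounts.
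\end{proof}

\begin{lemma}\label{lem:windowpar}
For $j\in J_+$, let $K_j=\{k\in J_+:C_k^*\ge C_j^*/3\}$. Then
\[
C_j\le2C_j^*+\sum_{k\in K_j}\min\{x_k,\ell_jw_k\}.
\]
\end{lemma}

\begin{proof}
Let $t=C_j^*$ and $K'=J_+\setminus K_j$. Say \emph{open} for $\ell_j$-open, and write $q_k=\min\{x_k,\ell_jw_k\}$. By Observation~\ref{obs:open}, the accounts of open jobs grow by $q(J_+)$ over the whole schedule. We claim that at least $q(K')$ of this growth occurs by time $t$.

All jobs of $K'$ are released by time $t$. If none of them is open at time $t$, the claim follows from Observation~\ref{obs:open}. Otherwise, some $k\in K'$ is open throughout $[r_k,t]$. By Lemma~\ref{lem:chain}(a), the time for which it is obstructed in this interval is at least
\[
t-r_k-\chain_k\ge t-2C_k^*>t/3 .
\]
Lemma~\ref{lem:pack} gives $t/3\ge x(K')\ge q(K')$, so the claim follows from Lemma~\ref{lem:chain}(b).

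After time $t$, the accounts of open jobs thus grow by at most $q(K_j)$. Suppose $C_j>t$. Since $t\ge r_j$, job $j$ is open throughout $[t,C_j)$. By Lemma~\ref{lem:chain}, it is obstructed there for time at most $q(K_j)$, and not obstructed for time at most $\chain_j\le C_j^*$. Hence $C_j\le t+C_j^*+q(K_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratespar}]
We apply Lemma~\ref{lem:layer} with $a_j=2C_j^*$, the sets $K_j$ of Lemma~\ref{lem:windowpar}, and $\rho=2+9/5$. Let $L$ be a layer with profile $c$ and $V=x(L)$. Since $c(v)\ge v$,
\[
\sum_{j\in L}x_j\,x(K_j\cap L)
=\int_0^V\!\!\int_0^V\mathbf 1[c(v)\le3c(u)]\,dv\,du
\le\int_0^V\min\{3c(u),V\}\,du .
\]
By~\eqref{eq:profile}, it suffices to show $\int_0^Vg(c(u))\,du\le0$ for $g(b)=\min\{3b,V\}-\frac95b$. The function $g$ increases on $[0,V/3]$ and decreases afterwards. As $c(u)\ge u$, we get $g(c(u))\le g(\max\{u,V/3\})$. Therefore
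\[
\int_0^Vg(c(u))\,du
\le\frac V3\cdot\frac{2V}5+\int_{V/3}^V\Bigl(V-\frac95u\Bigr)du
=\Bigl(\frac2{15}+\frac23-\frac45\Bigr)V^2=0 .\qedhere
\]
\end{proof}

\section{Instances with No Surprises}\label{app:nosurprise}

The following bounds extend those of~\cite{JW24} and~\cite{JSSW24} to precedence graphs whose connected components arrive over time.

\begin{proposition}\label{prop:nosurprise}
On instances with no surprises, Algorithm~\ref{alg:single} is $2$-competitive on a single machine, and the algorithm of Theorem~\ref{thm:par} is $3$-competitive on $m$ machines.
\end{proposition}

\begin{proof}
First let $m=1$. We use Lemma~\ref{lem:layer} with $a_j=s_j$ and $K_j=\{k\in J_+:r_k\ge s_j\}$, as in Lemma~\ref{lem:window}. If $k$ paid for a fraction of job $i$, attribute to $k$ the same fraction of the rate of $i$ in the optimal schedule. Let $\sigma_k(t)$ be the total rate attributed to $k$. Then $\int\sigma_k=x_k$ and $\sum_k\sigma_k\le1$. As there are no surprises, $\sigma_k$ vanishes outside $[r_k,C_k^*]$.

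Fix a layer $L$. Put $V=x(L)$, $\sigma=\sum_{k\in L}\sigma_k$ and $Y(t)=\int_t^\infty\sigma$. The function $t+Y(t)$ is nondecreasing. So for $j\in L$ and $t\ge r_j$,
\[
s_j+x(K_j\cap L)\le s_j+Y(s_j)\le t+Y(t).
\]
Multiply by $\sigma_j(t)$, integrate over $t$ and sum over $j\in L$. This gives
\[
\sum_{j\in L}x_j\bigl(s_j+x(K_j\cap L)\bigr)
\le\int t\,\sigma(t)\,dt+\frac{V^2}2
\le2\int t\,\sigma(t)\,dt
\le2\sum_{j\in L}x_jC_j^*,
\]
where the middle step uses $\sigma\le1$. Hence the ratio is at most $2$.

For general $m$, the absence of surprises gives $r_j+\chain_j\le C_j^*$. Lemma~\ref{lem:chain} and Observation~\ref{obs:open}, applied to $[r_j,C_j)$, then yield
\[
C_j\le C_j^*+\sum_{k\in J_+}\min\{x_k,\ell_jw_k\}.
\]
By~\eqref{eq:profile}, every layer satisfies $x(L)^2\le2\sum_{j\in L}x_jC_j^*$. So Lemma~\ref{lem:layer} applies with $a_j=C_j^*$, $K_j=J_+$ and $\rho=3$.
\end{proof}

\end{document}
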